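\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}

\title{Near-quadratic lower bounds for the Brown--Erd\H{o}s--S\'os problem with up to thirteen edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_r(n,v,e)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices in which any $e$ edges span more than $v$ vertices. Erd\H{o}s, Frankl, and R\"odl asked whether $f_r(n,e(r-2)+3,e)\ge n^{2-o(1)}$ for all fixed $r,e\ge3$. This was known for $r=3$ and $e\le11$, and for $r\ge4$ and $e\le8$. We prove the lower bound $n^2\exp(-O((\log n)^{2/3}))$ for $r=3$ and all $e\le13$, and for every $r\ge4$ and all $e\le9$. This settles the cases $(r,e)=(3,12)$, $(3,13)$, and $(r,9)$ for every $r\ge4$, and improves the known bound for $e=6$ in every uniformity $r\ge4$. The general question remains open.
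\end{abstract}

\section{Introduction}

A hypergraph is \emph{$(v,e)$-free} if any $e$ distinct edges span more than $v$ vertices. Write $f_r(n,v,e)$ for the largest number of edges in a $(v,e)$-free $r$-uniform hypergraph on $n$ vertices. The Brown--Erd\H{o}s--S\'os conjecture \cite{BES} predicts that $f_3(n,e+3,e)=o(n^2)$ for each fixed $e\ge3$. Ruzsa and Szemer\'edi \cite{RS} proved this for $e=3$, and used Behrend's sets \cite{Behrend} to show that $f_3(n,6,3)\ge n^{2-o(1)}$. Erd\H{o}s, Frankl, and R\"odl \cite{EFR} extended both bounds to all uniformities. Their Problem~6.2 asks, in particular, whether
\begin{equation}\label{eq:EFR}
f_r(n,e(r-2)+3,e)\ge n^{2-o(1)}\qquad\text{for all fixed }r,e\ge3.
\end{equation}

For general $e$, the best known lower bound is $\Omega(n^{2-1/(e-1)}(\log n)^{1/(e-1)})$, due to Shangguan and Tamo \cite{ST}. It gains a logarithmic factor over the random construction in \cite{BES}. Ge and Shangguan \cite{GS} proved \eqref{eq:EFR} for $e=4,5,7,8$ and all $r$. The obstacle for $e=6$ was the $3\times3$ grid, studied by F\"uredi and Ruszink\'o \cite{FR} and by Gishboliner and Shapira \cite{GiSh}.

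Recently, Kong, Shangguan, and Wang \cite{KSW} overcame this obstacle. They constructed a $3$-uniform hypergraph with $n^2\exp(-O((\log n)^{2/3}))$ edges that is $(e+3,e)$-free for all $3\le e\le11$. For $r\ge4$ they proved \eqref{eq:EFR} for $e=6$, with the bound $n^2\exp(-O_r((\log n)^{\theta_r}))$, where $\theta_r=2^{r-1}/(2^{r-1}+1)$. The first cases left open were thus $e=12$ for $r=3$, and $e=9$ for $r\ge4$.

\subsection{Main results}

A hypergraph is \emph{linear} if no two of its edges have two common vertices. Our first theorem strengthens the main result of \cite{KSW}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ with the following property. For all large $n$, some linear tripartite $3$-uniform hypergraph on $n$ vertices has at least $n^2\exp(-C(\log n)^{2/3})$ edges and is $(e+3,e)$-free for every $3\le e\le13$. In particular,
\[
f_3(n,15,12)\ge n^{2-o(1)}\qquad\text{and}\qquad f_3(n,16,13)\ge n^{2-o(1)}.
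\]
\end{theorem}

The previous lower bounds in these two cases were $n^{21/11+o(1)}$ and $n^{23/12+o(1)}$. Our second theorem treats all higher uniformities.

\begin{theorem}\label{thm:higher}
For each $r\ge4$ there is a constant $C_r>0$ with the following property. For all large $n$, some linear $r$-partite $r$-uniform hypergraph on $n$ vertices has at least $n^2\exp(-C_r(\log n)^{2/3})$ edges and is $(e(r-2)+3,e)$-free for every $3\le e\le9$.
\end{theorem}

For $e=9$ the previous lower bound was $n^{15/8+o(1)}$. For $e=6$, Theorem~\ref{thm:higher} replaces $\theta_r$, which tends to $1$ as $r$ grows, by $2/3$.

\begin{remark}
We do not prove \eqref{eq:EFR} for all $e$, and for $r=3$ we do not improve the exponent $2/3$. Appendix~\ref{app} describes the configurations at which our arguments stop. It also proves that no construction built coordinate by coordinate, as ours and those of \cite{KSW} are, can give \eqref{eq:EFR} for $(r,e)=(3,18)$.
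\end{remark}

\subsection{Proof overview}

We build on three ideas from \cite{KSW}: edges are encoded by sequences over $\F_p$, each coordinate contributes a cubic term to the next one, and a forbidden configuration is examined at the first coordinate where its edges differ. Our map \eqref{eq:map} is their map for higher uniformities. The weighted cubic identity in Lemma~\ref{lem:cubic} is a version of the one in their appendix.

We change the set from which the parameters are drawn. Instead of restricting one parameter to a solution-free set, we lift both parameters to integer vectors and fix their whole Gram matrix. This is a variant of Behrend's sphere; geometric constructions of a related kind appear in \cite{GJ}. It lets us treat forbidden configurations by dimension, without listing them.

At the first differing coordinate, a configuration gives a nonconstant solution of a linear system. This system is a direction network in the sense of Whiteley; see \cite{StTh}. The Gram condition forces the lifted solution to span at least two dimensions. If it spans exactly two, then adjacent edges differ by reflections of a plane. We show that the configuration then either stays collapsed in all later coordinates, which is impossible, or collapses onto a grid. In the latter case the cubic terms give a contradiction. In the ranges we consider, more than two dimensions are available only when $r=3$, and then the configuration contains three specific hexagons. These force a regular tetrahedron, which again contradicts the cubic terms.

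Section~\ref{sec:construction} gives the construction and the lemmas common to all uniformities. Sections~\ref{sec:three} and~\ref{sec:higher} prove Theorems~\ref{thm:main} and~\ref{thm:higher}, respectively.

\section{The construction}\label{sec:construction}

\subsection{The construction and basic properties}

Fix $r\ge3$ and distinct integers $c_1,\ldots,c_r$, called \emph{slopes}. They are arbitrary if $r=3$, and are given by Lemma~\ref{lem:slopes} if $r\ge4$. For a pair $P=(u,m)$, put $\pi_i(P)=u+c_im$.

\begin{lemma}\label{lem:behrend}
For every integer $K\ge2$ there is $C_0>0$ such that the following holds for all large primes $p$. There are an integer $D$, a set $A\subseteq\F_p^2$ with $|A|\ge p^2\exp(-C_0\sqrt{\log p})$, and a \emph{lift} $(\hat u,\hat m)\in\Z^D\times\Z^D$ of each $(u,m)\in A$, such that:
\begin{enumerate}
\item[(i)] the Gram matrix of $(\hat u,\hat m)$ is the same for all points of $A$;
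\item[(ii)] if $(u_j,m_j)\in A$ and the integers $\alpha_j,\beta_j$ satisfy $\sum_j(|\alpha_j|+|\beta_j|)\le K$, then $\sum_j(\alpha_ju_j+\beta_jm_j)=0$ in $\F_p$ if and only if $\sum_j(\alpha_j\hat u_j+\beta_j\hat m_j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=\lceil\sqrt{\log p}\,\rceil$, $Q=\lfloor p^{1/D}\rfloor$, and $M=\lfloor Q/(2K)\rfloor$. Map $\Z^D$ to $\F_p$ by $a\mapsto\sum_j a_jQ^{j-1}$. No nonzero vector with all entries at most $Q/2$ in absolute value is mapped to zero. Hence (ii) holds for the images of all pairs of vectors in $\{0,\ldots,M\}^D$. These $(M+1)^{2D}$ pairs have at most $(DM^2+1)^3$ different Gram matrices. Let $A$ be the image of the largest class. The size bound follows from $p^{1/D}/(4K)\le M+1\le p^{1/D}$.
\end{proof}

We will only consider hypergraphs with at most thirteen edges. Consequently, we use (ii) for only finitely many patterns of coefficients, and we choose $K$ large enough for all of them. We then take $p>3$ so large that the finitely many fixed rational matrices below have the same rank over $\F_p$ as over $\Q$.

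Let $d\ge2$, fix $P^*\in A$, and let $V_1,\ldots,V_r$ be disjoint copies of $\F_p^d$. The hypergraph $H$ has one edge for each sequence $(P_1,\ldots,P_d)\in A^{d-1}\times\{P^*\}$. Writing $P_j=(u_j,m_j)$ and $m_0=0$, the vertex of this edge in $V_i$ is
\begin{equation}\label{eq:map}
\bigl(\pi_i(P_j)+c_i^2m_{j-1}^3\bigr)_{j=1}^d .
\end{equation}
We write $P_j(E)$ and $m_j(E)$ for the parameters of an edge $E$.

\begin{lemma}\label{lem:count}
For all large $n$, we can choose $p$ and $d$ so that $H$ is linear, has at most $n$ vertices, and has at least $n^2\exp(-O_r((\log n)^{2/3}))$ edges. Moreover, $p\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Any two of the forms $\pi_i$ determine a point. By induction on $j$, the first $j$ coordinates of any two vertices of an edge therefore determine $P_1,\ldots,P_j$. So $H$ is linear and has $|A|^{d-1}$ edges.

Put $N=\log(n/r)$ and $d=\lfloor N^{1/3}\rfloor$. By Bertrand's postulate there is a prime $p$ with $N/d-\log2<\log p\le N/d$. Then $rp^d\le n$, and
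\[
(d-1)\log|A|\ge2N-\frac{2N}{d}-2d\log2-C_0\sqrt{dN}=2\log n-O_r\bigl((\log n)^{2/3}\bigr).\qedhere
\]
\end{proof}

\subsection{Critical configurations}

A \emph{configuration} is a nonempty linear $r$-partite $r$-uniform hypergraph $F$ without isolated vertices. We denote its parts by $V_1,\ldots,V_r$ and its number of edges by $|F|$. Put
\[
\delta(F)=|V(F)|-(r-2)|F|=2|F|-\sum_v(\deg v-1).
\]
A vertex is \emph{shared} if its degree is at least two, and $s(E)$ is the number of shared vertices in an edge $E$. Since $\deg v-1\ge(\deg v)/2$ for shared $v$, we have
\begin{equation}\label{eq:shared}
\delta(F)\le2|F|-\frac12\sum_Es(E),
\end{equation}
with equality only if all degrees are at most two.

Call $F$ \emph{critical} if $|F|\ge3$, $\delta(F)\le3$, and every proper subconfiguration with at least three edges has $\delta\ge4$. Any $e\ge3$ edges of $H$ on at most $e(r-2)+3$ vertices contain a critical configuration, so it suffices to exclude these. A \emph{triangle} consists of three edges meeting pairwise in three distinct vertices.

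\begin{lemma}\label{lem:critical}
A critical configuration $F$ is connected and has $\delta(F)=3$. If $|F|=3$, it is a triangle. If $|F|\ge4$, it contains no triangle and $\min_Es(E)=3$.
\end{lemma}

\begin{proof}
One edge has $\delta=2$ and two edges have $\delta\ge3$. Three edges have $\delta\ge3$, with equality exactly for a triangle. As $\delta$ is additive over components, $F$ is connected.

Let $|F|\ge4$, and let $E$ minimize $s=s(E)$. Then $4\le\delta(F-E)=\delta(F)+s-2$, so $s\ge3$. If $s\ge4$, then \eqref{eq:shared} gives $\delta(F)\le(4-s)|F|/2\le4-s$, contradicting this inequality. Hence $s=3$ and $\delta(F)=3$.
\end{proof}

A \emph{realization} of $F$ assigns a point $P_E$ of the plane to each edge, so that $\pi_i(P_E)=\pi_i(P_{E'})$ whenever $E$ and $E'$ meet in $V_i$. Let $L(F)$ be the space of rational realizations. It is defined by $\sum_v(\deg v-1)$ equations in $2|F|$ unknowns, so $\dim L(F)\ge\delta(F)$. We call $F$ \emph{independent} if equality holds, that is, if the equations are linearly independent. Adding an edge with $s\le2$ shared vertices increases both $\dim L$ and $\delta$ by $2-s$, and so preserves independence. In particular, a triangle has $\dim L=3$.

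A configuration $F'$ is a \emph{quotient} of $F$ if some part-preserving map $V(F)\to V(F')$ sends the edge set of $F$ onto that of $F'$. The preimages of the edges of $F'$ are called \emph{clusters}. Pulling back embeds $L(F')$ in $L(F)$, and pulled-back realizations are constant on clusters.

A \emph{cut} of $F$ is a partition of its edges into two nonempty sets whose common vertices all lie in one part. If a quotient of $F$ has a cut, then so does $F$. Every configuration with two edges has a cut, while a triangle has none.

A \emph{grid} has six edges, indexed by the permutations $(i,j,l)$ of $(1,2,3)$. The edge $(i,j,l)$ contains vertices $X_i,Y_j,Z_l$ from three fixed parts, and all its other vertices have degree one. The intersection graph of a grid is $K_{3,3}$, and its links are colored by these three parts. Every proper $3$-edge-coloring of $K_{3,3}$ arises in this way.

\subsection{The first differing coordinate}

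Let $F\subseteq H$ be critical. Keeping only the first $j$ coordinates of each vertex gives a quotient $F_j$ of $F$, whose edges correspond to the distinct sequences $(P_1(E),\ldots,P_j(E))$. It is linear by the proof of Lemma~\ref{lem:count}.

Throughout, $t$ is the least index for which $P_t(E)$ is not constant on $F$. Since $P_d=P^*$, we have $t<d$. The edges of $F_t$ correspond to the points of $B=\{P_t(E):E\in F\}$, and two of them meet in $V_i$ exactly when $\pi_i$ agrees on them.

The \emph{rank} of a subset of $A$ is the dimension of the real span of all the vectors $\hat u-\hat u'$ and $\hat m-\hat m'$, where $(u,m)$ and $(u',m')$ range over that subset.

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] A subset of $A$ of rank at most one has at most two points.
\item[(b)] Suppose that $B$ has rank two and $F_t$ has no cut. Then all degrees in $F_t$ are at most two, and its intersection graph $J$ is bipartite. Color each link of $J$ by the index of the part containing the intersection. There is a M\"obius transformation $\mu$ such that the numbers $\zeta_i=\mu(c_i)$ lie in $\C\setminus\{0\}$ and
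\[
\zeta_{i_1}\zeta_{i_2}^{-1}\cdots\zeta_{i_{2l-1}}\zeta_{i_{2l}}^{-1}=1
\]
for every cycle of $J$ with successive colors $i_1,\ldots,i_{2l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the span in the definition of rank, and let $(a_P,b_P)$ be the orthogonal projection to $W$ of the lift of $P$. The components orthogonal to $W$ do not depend on $P$. Hence the projected pairs are distinct and have a common Gram matrix. In dimension at most one, such pairs agree up to sign. This proves (a).

For (b), suppose first that the common Gram matrix is singular. Then $\alpha a_P+\beta b_P=0$ on $B$ for some $(\alpha,\beta)\ne(0,0)$. Two distinct points of $B$ can then have the same value of $\pi_i$ only if $(1,c_i)$ is proportional to $(\alpha,\beta)$. So all shared vertices of $F_t$ lie in one part, and $F_t$ has a cut.

The Gram matrix is therefore nonsingular. Identify $W$ with $\C$ and fix one projected pair $(a,b)$. For each $P\in B$ there is a unique linear isometry $g_P$ of $W$ taking $(a,b)$ to $(a_P,b_P)$. If $P\ne P'$ and $\pi_i(P)=\pi_i(P')$, then $g_P^{-1}g_{P'}$ is not the identity and fixes $a+c_ib\ne0$. It is thus the reflection
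\[
w\longmapsto\zeta_i\overline w,\qquad \zeta_i=\frac{a+c_ib}{\overline a+c_i\overline b}.
\]
This is a M\"obius function of $c_i$, since $a,b$ are independent over the reals. We see that $P$ and $i$ determine $P'$, so all degrees are at most two. The reflections along a cycle of $J$ compose to the identity, which gives the remaining claims.
\end{proof}

The next lemma says that an independent quotient carrying all realizations cannot split at a later coordinate.

\begin{lemma}\label{lem:persist}
If $\dim L(F_j)=\dim L(F)\ge4$, then $F_j$ is not independent.
\end{lemma}

\begin{proof}
Suppose that it is. We show by induction that every $P_l$ is constant on the clusters of $F\to F_j$. This is clear for $l\le j$. Assume it for some $l<d$, so that $m_l$ is a function on the edges of $F_j$. By independence, we can assign points $R\in\F_p^2$ to the edges of $F_j$ so that $\pi_i(R)+c_i^2m_l^3$ agrees on any two edges meeting in $V_i$. Pull $R$ back to $F$. By \eqref{eq:map}, $P_{l+1}-R$ is a realization of $F$ over $\F_p$. By the equality of dimensions, it is pulled back from $F_j$. So $P_{l+1}$ is constant on clusters.

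Every cluster is therefore a single edge. Hence $4\le\dim L(F_j)=\delta(F_j)\le\delta(F)=3$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:reduce}
Suppose that $F$ has no cut and $\dim L(F)\le4$. Then $\dim L(F_t)=\dim L(F)=4$, Lemma~\ref{lem:rank}(b) applies, and $J$ has $n_0\ge3$ nodes and at least $2n_0-3$ links. If $J$ uses at most three colors, then $F_t$ is a grid.
\end{proposition}

\begin{proof}
The quotient $F_t$ has no cut, so $n_0=|B|\ge3$. By Lemma~\ref{lem:rank}(a), the rank $\rho$ of $B$ is at least two. Each of the $D$ coordinates of the lifts gives a rational realization of $F_t$. Together with the constant realizations, these span a space of dimension $\rho+2$. Thus
\[
4\le\rho+2\le\dim L(F_t)\le\dim L(F)\le4.
\]
So $\rho=2$. Lemma~\ref{lem:persist} gives $\delta(F_t)\le3$, which means that $J$ has at least $2n_0-3$ links.

With three colors there are at most $3n_0/2$ links, so $n_0\le6$. As $J$ is bipartite, we also have $n_0^2/4\ge2n_0-3$. Hence $n_0=6$ and $J=K_{3,3}$.
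\end{proof}

We now record what the cubic terms give. Choose three parts, relabeled as $V_1,V_2,V_3$, and define the linear forms
\[
x=(c_2-c_3)\pi_1,\qquad y=(c_3-c_1)\pi_2,\qquad z=(c_1-c_2)\pi_3.
\]
They satisfy $x+y+z=0$. For a vertex $v$ in one of these parts, let $\phi(v)$ be its coordinate $t+1$ multiplied by $c_2-c_3$, $c_3-c_1$, or $c_1-c_2$, respectively. By \eqref{eq:map},
\begin{equation}\label{eq:next}
\sum_{v\in E\cap(V_1\cup V_2\cup V_3)}\phi(v)=\kappa\,m_t(E)^3,\qquad
\kappa=-(c_1-c_2)(c_2-c_3)(c_3-c_1)\ne0.
\end{equation}
A \emph{dependency} is an integer weighting of the edges whose sum is zero at every vertex of these three parts. Write $x_E,y_E,z_E$ for the values of $x,y,z$ at $P_t(E)$.

\begin{lemma}\label{lem:cubic}
If $t<j\le d$ and $\lambda$ is a dependency of $F_j$, then $\sum_E\lambda_Ex_Ez_E^2=0$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:next} with weights $\lambda_E$ gives $\sum_E\lambda_Em_t(E)^3=0$. Each of $x_E,y_E,z_E$ depends on a single vertex of $E$, so the weighted sums of their cubes vanish too. The linear forms $x,y,z,m$ are pairwise nonproportional. Their cubes therefore span all binary cubic forms, including $xz^2$.
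\end{proof}

Finally, suppose that $x_i+y_j+z_l=0$ for every permutation $(i,j,l)$ of $(1,2,3)$. We call these the \emph{grid equations}. They imply that $x_i-z_i$ and $y_i-z_i$ do not depend on $i$. Expanding a Vandermonde determinant then gives
\begin{equation}\label{eq:vandermonde}
\sum_{(i,j,l)}\sgn(i,j,l)\,x_iz_l^2=\pm(z_1-z_2)(z_2-z_3)(z_3-z_1).
\end{equation}

\section{The three-uniform case}\label{sec:three}

Let $r=3$. Through the forms $x,y,z$, a realization is the same as a function on the vertices whose sum on each edge is zero.

\subsection{Classifying critical configurations}

In this subsection $F$ is critical and $4\le|F|\le13$. Choose one part, and call its $k$ vertices \emph{colors}. The edges of $F$ form an edge-colored bipartite graph $G$ on the other two parts. By Lemma~\ref{lem:critical}, $G$ has minimum degree at least two, and its coloring is \emph{strong}: two edges of the same color neither meet nor are joined by an edge.

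A connected subgraph of $G$ with $k'$ colors and cycle rank $\ell$ gives a configuration with $\delta=k'+1-\ell$. Hence
\begin{equation}\label{eq:colors}
\text{a proper connected subgraph of cycle rank $\ell\ge1$ uses at least $\ell+3$ colors.}
\end{equation}

\begin{lemma}\label{lem:nocut}
For each choice of the color part, $G$ is connected. Equivalently, $F$ has no cut.
\end{lemma}

\begin{proof}
Suppose that $G$ has at least two components. Let $\eta_i\ge0$ be the number of edges minus the number of vertices in the $i$th component. Since $\delta(F)=3$, we have $k=3+\sum_i\eta_i$. By \eqref{eq:colors}, $k\ge\eta_i+4$ for each $i$. So at least two of the $\eta_i$ are positive.

A component with $\eta_i\ge1$ has at least six edges, and every component has at least four. There are thus exactly two components, one with six edges and one with at most seven. Both have $\eta_i=1$, so $k=5$. But the six-edge component is $K_{2,3}$, and a strong coloring of $K_{2,3}$ needs six colors.
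\end{proof}

\begin{lemma}\label{lem:classify}
Suppose that $\dim L(F)\ge5$, and take a smallest part as the color part. Then there are exactly five colors. They can be named $a,b,s_1,s_2,s_3$ so that, for all $i<j$, the graph $G$ has a $6$-cycle with successive colors $a,s_i,s_j,b,s_i,s_j$.
\end{lemma}

\begin{proof}
As $F$ has at most sixteen vertices, $k\le5$. The graph $G$ is connected and has cycle rank $k-2$. Give the edges of a cycle $Z$ alternating signs, and let $\psi(Z)\in\Z^k$ be the signed sum of their colors, regarded as basis vectors. Let $\Psi$ be the span of these vectors.

A realization is determined by its values on the colors and at one vertex of $G$. The only constraint is that the vector of color values is orthogonal to $\Psi$. So $\dim L(F)=k+1-\dim\Psi$. Thus either $k=4$ and $\Psi=0$, or $k=5$ and $\dim\Psi\le1$.

Call a cycle \emph{short} if it has length four or six. Every cycle uses at least four colors by \eqref{eq:colors}. In a $6$-cycle, only opposite edges can have the same color, and they have opposite signs. Every short cycle therefore has one of two types.
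\begin{itemize}
\item Type I: a $4$-cycle, or a $6$-cycle with five colors. Here $\psi=a+a'-b-b'$ for four distinct colors.
\item Type II: a $6$-cycle with successive colors $a,s,s',b,s,s'$. Here $\psi=\pm(a-b)\ne0$.
\end{itemize}

Suppose that $k=4$. Then there are no short cycles. Since $G$ has cycle rank two and at most thirteen edges, it consists of three internally disjoint paths between two vertices, of lengths $(4,4,4)$ or $(3,5,5)$. At each of these two vertices one color is missing; call these colors $\alpha$ and $\beta$. As the coloring is strong, the second edge of every path has color $\alpha$, and the penultimate edge has color $\beta$.

For lengths $(3,5,5)$, the shortest path gives $\alpha=\beta$. The second and fourth edges of a longer path then have the same color, which is not allowed. For lengths $(4,4,4)$, the paths have colors $i,\alpha,\beta,j$, so $\alpha\ne\beta$. Since $\Psi=0$, the vector $i-j$ is the same for all three paths. The three colors $i$ are distinct, so this vector is zero. The two end vertices then see the same three colors, and $\alpha=\beta$, a contradiction.

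Hence $k=5$. Each class of $G$ has at least five vertices, so $|F|\ge12$. The binary cycle space of $G$ has seven nonzero elements, and each edge lies in at most four of them. One of them has at most $52/7<8$ edges, so $G$ has a short cycle. Its vector $\omega$ spans $\Psi$, and all short cycles have the same type.

Let $f$ be any color with coefficient zero in $\omega$. We claim that some $6$-cycle avoids $f$. This proves the lemma: such a cycle has type II, so $\omega=\pm(a-b)$, and the claim then applies to each of the other three colors.

Since $f$ has signed count zero on every cycle, there is an integer \emph{height} function on $V(G)$ that is constant along all edges not colored $f$, and increases by one along each $f$-edge from the first class of $G$ to the second. Deleting the $f$-edges therefore leaves $q\ge2$ components. By \eqref{eq:colors}, each contains at most one cycle. Let $\ell\le3$ of them contain a cycle. Counting cycle rank, the number of $f$-edges is $n_f=q+2-\ell$.

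Call the $2n_f$ ends of the $f$-edges \emph{terminals}. Two terminals in the same component are nonadjacent, as the coloring is strong. So a component with $j$ terminals has at least $j$ edges, and at least $j+2$ edges if it contains a cycle. Consequently,
\[
13\ge|F|\ge3n_f+2\ell=3q+6-\ell.
\]
Thus $q=2$, or else $q=3$ and $\ell\ge2$. Note also that an edge touching a $4$-cycle needs a fifth color. A $4$-cycle avoiding $f$ is therefore a whole component, and has at most two terminals. We now consider the possible values of $\ell$.

If $\ell=3$, then $|F|\ge12+2$, which is impossible.

If $\ell=2$, the two cycles have total length at most $11$. So both are short, and one is a $4$-cycle. A $6$-cycle avoiding $f$ has type II, so both are $4$-cycles. If $q=2$, then $|F|=10$, contrary to $|F|\ge12$. If $q=3$, then $n_f=3$ and the third component has at most two edges. Each component then has exactly two terminals, so the $f$-edges join the three components in a triangle. This is impossible, as each $f$-edge changes the height by one.

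If $\ell=0$, then $q=2$ and $n_f=4$. The components are two trees with at most nine edges in total. Each has four terminals, which lie in one class of $G$ because of the heights. One tree has four edges and is a star whose leaves are its terminals. The other has at most six vertices, and hence has a vertex $w$ adjacent to three terminals. Any two of these three edges at $w$, say with colors $i$ and $j$, lie on a $6$-cycle through two $f$-edges and the center of the star. In type I, this forces $i$ and $j$ to have opposite nonzero coefficients in $\omega$. In type II, it forces exactly one of $i,j$ to lie in $\{a,b\}$. Neither condition can hold for all three pairs among three colors.

Hence $\ell=1$, $q=2$, and $n_f=3$. The tree component has at least three edges, so the other component has at most seven. It has three terminals, so its cycle is not a $4$-cycle. It is therefore a $6$-cycle avoiding $f$, as claimed.
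\end{proof}

\subsection{Excluding critical configurations}

\begin{lemma}\label{lem:small}
No critical $F\subseteq H$ with $|F|\le13$ has $\dim L(F)\le4$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $F$ has no cut, either because it is a triangle or by Lemma~\ref{lem:nocut}. By Proposition~\ref{prop:reduce}, $F_t$ is a grid and every realization of $F$ is pulled back from $F_t$.

We first show that $P_{t+1}$ takes at most two values on each cluster of $F\to F_t$. For a function $g$ on the vertices, let $\partial g(E)$ be its sum on $E$. By \eqref{eq:next}, $\partial\phi$ is constant on clusters. Fix a cluster $C$. The sums of a function on any five edges of a grid can be prescribed freely. Subtracting from $\phi$ a function pulled back from the grid, we thus obtain $\phi'$ with $\partial\phi'=\tau\mathbf 1_C$ for some $\tau\in\F_p$.

If $\tau=0$, put $\phi_0=0$. Otherwise the system $\partial\phi_0=\mathbf 1_C$ is solvable over $\F_p$, and hence over $\Q$. Fix a rational solution $\phi_0$, depending only on the combinatorial type of $F\to F_t$ and on $C$. In both cases $\phi'-\tau\phi_0$ is a realization of $F$. It follows that $\phi-\tau\phi_0$ is pulled back from the grid.

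Two edges $E,E'$ in one cluster have the same cubic terms in coordinate $t+1$. So both entries of $P_{t+1}(E)-P_{t+1}(E')$ are $\tau$ times rational numbers from a fixed finite set. Any two such entries satisfy a nontrivial integer relation with bounded coefficients, and their lifts are therefore parallel. The values of $P_{t+1}$ on a cluster thus have rank at most one. By Lemma~\ref{lem:rank}(a), there are at most two of them.

Now consider the quotient map $F_{t+1}\to F_t$. Say that $q$ edges of the grid are \emph{doubled}, meaning that they have two preimages; the others have one. Call a vertex of the grid \emph{split} if it has more than one preimage. By linearity, each doubled edge has at least two split vertices. Each vertex of the grid lies in two edges, so there are at least $q$ split vertices.

On the other hand, $L(F_t)\subseteq L(F_{t+1})\subseteq L(F)$, so all three spaces have dimension four. Lemma~\ref{lem:persist} gives $\delta(F_{t+1})\le3$. Hence $F_{t+1}$, which has $6+q$ edges, has at most $9+q$ vertices, and equality holds throughout. That is, each doubled edge has exactly two split vertices, and each split vertex has two preimages and lies in two doubled edges. By linearity, the two preimages of a doubled edge use different preimages of each of its split vertices.

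Give the grid edge $(i,j,l)$ the weight $2\sgn(i,j,l)$, and divide this weight equally among its preimages. The sum is $2-2$ at the preimage of an unsplit vertex, and $1-1$ at each preimage of a split vertex. We have obtained a dependency of $F_{t+1}$. Lemma~\ref{lem:cubic} and \eqref{eq:vandermonde} now give
\[
2(z_1-z_2)(z_2-z_3)(z_3-z_1)=0,
\]
where $z_1,z_2,z_3$ are the values of $z$ on the three vertices of $F_t$ in $V_3$. These values are distinct, a contradiction.
\end{proof}

\begin{lemma}\label{lem:large}
No critical $F\subseteq H$ with $|F|\le13$ has $\dim L(F)\ge5$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $|F|\ge4$, and Lemma~\ref{lem:classify} applies. Relabel the parts so that $V_3$ is the color part. Let $Z_{12},Z_{13},Z_{23}$ be the three $6$-cycles, with alternating signs chosen so that $\psi=a-b$ for each.

Consider the realization given by $P_t$. The relation from any one of these cycles shows that the colors $a$ and $b$ have the same value $z_0$. Let $z_i$ be the value of $s_i$. The values on $Z_{ij}$ satisfy the grid equations with $z$-values $z_0,z_i,z_j$, and so do their lifts.

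We claim that $\hat z_0,\hat z_i,\hat z_j$ are pairwise equidistant. By the grid equations, the lifted values on the other two parts are $\hat z_l+\xi$ and $\hat z_l+\eta$ for $l\in\{0,i,j\}$, where $\xi+\eta=-(\hat z_0+\hat z_i+\hat z_j)$. By Lemma~\ref{lem:behrend}(i), none of $|\hat z_l|$, $|\hat z_l+\xi|$, $|\hat z_l+\eta|$ depends on $l$. So $\langle\hat z_l,\hat z_0+\hat z_i+\hat z_j\rangle$ does not depend on $l$. The three pairwise inner products are therefore equal, which proves the claim.

It follows that $\hat z_0,\hat z_1,\hat z_2,\hat z_3$ are pairwise equidistant. If they coincide, then $P_t$ is constant because $G$ is connected, contrary to the choice of $t$. So they form a regular tetrahedron. In particular, the elements $w_i=z_i-z_0$ are nonzero and distinct, and their lifts are linearly independent.

The difference of any two of the signed cycles is a dependency of $F$. By Lemma~\ref{lem:cubic}, the signed sum of $x_Ez_E^2$ takes the same value $\Delta$ on all three cycles. By \eqref{eq:vandermonde}, $w_iw_j(w_i-w_j)=\pm\Delta$ for all $i\ne j$, and so $\Delta\ne0$. The identity
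\[
w_3\cdot w_1w_2(w_1-w_2)+w_1\cdot w_2w_3(w_2-w_3)+w_2\cdot w_3w_1(w_3-w_1)=0
\]
now gives a relation $\pm w_1\pm w_2\pm w_3=0$. By Lemma~\ref{lem:behrend}(ii), the lifts satisfy the same relation, contradicting their independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:small} and~\ref{lem:large}, $H$ has no critical configuration with at most thirteen edges. It is therefore $(e+3,e)$-free for $3\le e\le13$. Choose its parameters as in Lemma~\ref{lem:count}, and add isolated vertices until there are $n$.
\end{proof}

\section{Higher uniformities}\label{sec:higher}

Now let $r\ge4$. We show that a critical configuration with at most nine edges satisfies the hypotheses of Proposition~\ref{prop:reduce}, and that suitable slopes leave the grid as the only possibility.

\subsection{Critical configurations and the choice of slopes}

\begin{lemma}\label{lem:nine}
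A critical configuration $F$ with $|F|\le9$ has no cut and satisfies $\dim L(F)\le4$.
\end{lemma}

\begin{proof}
We may assume that $|F|\ge4$. Suppose that $F$ has a cut. Each edge has at least two shared vertices outside the part containing the common vertices of the two sides. So each side has at least three edges, and hence has $\delta\ge4$. The smaller side has at most four edges, so the sides have at most four common vertices. This gives $\delta(F)\ge4+4-4$, a contradiction.

For the second claim, it suffices to find an edge $E$ with $s(E)=3$ such that $F-E$ is independent. Indeed, a realization of $F$ is determined by its restriction to $F-E$, and $\delta(F-E)=4$.

Consider a proper subconfiguration in which every edge has at least three shared vertices. By \eqref{eq:shared} and criticality, it has exactly eight edges, each with exactly three shared vertices, all of degree two. Call such a configuration \emph{cubic}. If $F-E$ is not cubic, it can be built by repeatedly adding edges with at most two shared vertices, and so is independent.

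Take $E$ with $s(E)=3$, and suppose that $F-E$ is cubic. It has twelve shared vertices. Each of the three shared vertices of $E$ either is one of these twelve, or lies in a unique edge of $F-E$. Mark that vertex in the first case, and the three shared vertices of that edge in the second. At most nine of the twelve are marked. An unmarked one lies in exactly two edges $E',E''$ of $F$, and $s(E')=s(E'')=3$ in $F$. In $F-E'$, the edge $E''$ has only two shared vertices. So $F-E'$ is not cubic, and we use $E'$ in place of $E$.
\end{proof}

\begin{lemma}\label{lem:grid-quotient}
If a critical configuration $F$ with $|F|\le9$ has a grid as a quotient, then $F$ is a grid.
\end{lemma}

\begin{proof}
For a cluster $C$, let $\sigma(C)$ be the number of its vertices that also lie in another cluster. No vertex lies in three clusters, so
\[
3=\delta(F)=\sum_C\bigl(\delta(C)-\sigma(C)/2\bigr).
\]
Two clusters $C,C'$ meet only if they are adjacent in $K_{3,3}$, and then in at most $\min(|C|,|C'|)$ vertices. Call $C$ \emph{big} if $|C|\ge2$, and note that $\sum_C(|C|-1)\le3$.

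If $|C|=1$, its term is at least $2-3/2$. If $|C|=2$, its term is at least $3-5/2$, with equality only if $C$ has two big neighbors. If $|C|\ge3$, its term is at least $4-4/2$. All six terms must therefore equal $1/2$, so every big cluster has two big neighbors. There are at most three big clusters, and $K_{3,3}$ has no triangle, so there are none. Thus $F$ has six edges. Since $\delta(F)=3$, the quotient map is also a bijection on vertices.
\end{proof}

\begin{lemma}\label{lem:slopes}
There are distinct integers $c_1,\ldots,c_r$ with the following property. Let $\mu$ be a M\"obius transformation such that all $\zeta_i=\mu(c_i)$ lie in $\C\setminus\{0\}$. Then the vectors $a\in\{-4,\ldots,4\}^r$ with $\sum_ia_i=0$ and $\prod_i\zeta_i^{a_i}=1$ span a space of dimension at most two.
\end{lemma}

\begin{proof}
Fix three linearly independent vectors in $\{-4,\ldots,4\}^r$ with zero sum. The corresponding equations define a subvariety of $(\C\setminus\{0\})^r$ of dimension $r-3$. It is invariant under multiplication by scalars, which is a one-dimensional subgroup of the three-dimensional M\"obius group. The tuples that are M\"obius-equivalent to one of its points thus form a constructible set of dimension at most $(r-3)+3-1=r-1$. This set lies in a hypersurface. Choose an integer tuple with distinct entries outside the finitely many hypersurfaces arising in this way.
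\end{proof}

\subsection{Excluding critical configurations}

From now on, $H$ is constructed with the slopes of Lemma~\ref{lem:slopes}.

\begin{lemma}\label{lem:three-colors}
If $F\subseteq H$ is critical and $|F|\le9$, then $F_t$ is a grid.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nine}, Proposition~\ref{prop:reduce} applies. It suffices to show that the properly colored bipartite graph $J$ uses only three colors. Let $\mathcal X,\mathcal Y$ be its classes, and let $\Psi$ be the span of the alternating color sums of its cycles. Lemmas~\ref{lem:rank}(b) and~\ref{lem:slopes} give $\dim\Psi\le2$.

If a weighting $w$ of the colors is orthogonal to $\Psi$, then there is a height function $h$ on the nodes with
\[
h(Y)-h(X)=w(\text{color of }XY)\qquad\text{for every link $XY$ with }X\in\mathcal X,\ Y\in\mathcal Y.
\]
In particular, every color of $J$ has a nonzero coefficient in some vector of $\Psi$. Otherwise, deleting its links would disconnect $J$, giving a cut of $F_t$.

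Consider any $K_{2,3}$ in $J$. Let $\alpha_j,\beta_j$ be the successive colors of the $j$th path between its two nodes of degree three. The three vectors $\alpha_j-\beta_j$ are distinct and have the same length, so they are not collinear. Their differences lie in $\Psi$, and hence span it. It follows that
\begin{equation}\label{eq:all-colors}
\text{every $K_{2,3}$ in $J$ uses all the colors of $J$.}
\end{equation}

Let $J'$ be a minimal subgraph of $J$ with $n'\ge3$ nodes and at least $2n'-3$ links. As it is bipartite, $n'\ge6$. By minimality, its minimum degree is at least three. Its smaller class has at most four nodes. If $J'$ contained no $K_{2,3}$, the nodes of the other class would have distinct neighborhoods of size three. This would force $n'=8$ and only twelve links. So $J'$ contains a $K_{2,3}$.

For this $K_{2,3}$, draw the three arcs $\alpha_j\to\beta_j$ on the set of colors. There are no loops, and all in-degrees and out-degrees are at most one. So the arcs form a directed triangle, or form a directed path, or have a component consisting of a single arc. In the first case, we are done by \eqref{eq:all-colors}. We exclude the other two.

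If the arcs form a path, give its four colors the weights $0,1,2,3$ in order. This weighting is orthogonal to $\Psi$. Let $h_{\mathcal X}$ and $h_{\mathcal Y}$ be the largest heights in the two classes of $J'$. Every node of $J'$ sees at least three colors, so it has a link of weight at least $2$ and a link of weight at most $1$. Hence $h_{\mathcal Y}\ge h_{\mathcal X}+2$ and $h_{\mathcal X}\ge h_{\mathcal Y}-1$, a contradiction.

If a single arc forms a component, give its two colors weight $1$ and all other colors weight $0$. This weighting is also orthogonal to $\Psi$. Divide the nodes of $J'$ into levels by height. There are at least two levels, since $J'$ has a link of weight $1$. Every node has a link of weight $0$, so each level meets both classes. An $\mathcal X$-node in the top level has all its neighbors in that level, and so does a $\mathcal Y$-node in the bottom level. Each of these two levels therefore has at least four nodes.

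As $n'\le9$, there are no other levels, and one of the two has exactly four nodes. It is a star with three links, whose leaves are incident with at most six links to the other level. If the other level has four nodes, it has three links. If it has five nodes, it has at most five links, since by \eqref{eq:all-colors} it is not a $K_{2,3}$. So $J'$ has at most $12$ links if $n'=8$, and at most $14$ if $n'=9$. Both bounds are less than $2n'-3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Suppose that $H$ contains a critical configuration $F$ with at most nine edges. By Lemmas~\ref{lem:three-colors} and~\ref{lem:grid-quotient}, $F$ is a grid and $F\to F_t$ is an isomorphism. The signs of the six permutations form a dependency of $F$ for the three parts containing its shared vertices. By Lemma~\ref{lem:cubic} and \eqref{eq:vandermonde}, two distinct vertices of $F_t$ in the same part have the same value, which is impossible.

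Hence $H$ is $(e(r-2)+3,e)$-free for $3\le e\le9$. Lemma~\ref{lem:count}, with isolated vertices added, completes the proof.
\end{proof}

\appendix
\section{Limits of the construction}\label{app}

We first describe configurations that our arguments do not exclude. For $r=3$, let $G$ be the subdivision of the complete graph on $X_1,X_2,X_3,X_4$ whose six paths have the following successive colors:
\[
\begin{array}{lll}
X_1X_2:\ a,1;&X_2X_3:\ 2,b;&X_3X_1:\ 1,2;\\
X_2X_4:\ 3,a;&X_3X_4:\ 3,2;&X_1X_4:\ b,1,3,b.
\end{array}
\]
This configuration has $14$ edges, $17$ vertices, and $\dim L=5$. Identifying $a$ with $b$, and $1$ with $3$, maps it onto a grid. Its dependencies are spanned by the $8$-cycles $X_1X_2X_4$ and $X_1X_3X_4$, and both cancel under this map. So Lemma~\ref{lem:cubic} gives no information when $F_t$ is this grid.

For $r\ge4$, take two copies of a grid with one edge removed, with shared vertices in $V_1,V_2,V_3$. Identify the vertices of corresponding edges in $V_4$. The result has ten edges, $\delta=3$, and a cut.

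The next proposition shows that a different kind of construction is needed to prove \eqref{eq:EFR} in general. It finds two identically colored copies of $K_{3,3}$, a repeated pattern in the sense of Conlon and Tyomkyn \cite{CT}.

\begin{proposition}\label{prop:barrier}
Let $1\le b\le n^{1/11}$, and let $H$ be a linear tripartite $3$-uniform hypergraph. Suppose that each part is divided into at most $n/b$ blocks of size at most $b$, and that at most $(n/b)^2$ triples of blocks contain an edge. If $H$ is $(21,18)$-free, then it has $O(n^2b^{-1/3})$ edges.
\end{proposition}

\begin{proof}
By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, there is an absolute constant $C$ such that a bipartite graph with classes of size at most $b$ and more than $Cb^{5/3}$ edges contains $K_{3,3}$. So a triple of blocks with more than $Cb^{5/3}$ edges contains nine edges $(x_i,y_j,z_{ij})$, $1\le i,j\le3$.

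The array $(z_{ij})$ lies in one block, so there are at most $nb^8$ possibilities for it. Two different triples of blocks with the same array would give $18$ edges on at most $21$ vertices. Hence at most $nb^8$ triples have more than $Cb^{5/3}$ edges. By linearity, each has at most $b^2$. The total number of edges is at most $Cn^2b^{-1/3}+nb^{10}$, and $nb^{10}\le n^2/b$.
\end{proof}

Suppose that the three parts are copies of $\F_p^d$, and that for each $j$, the first $j$ coordinates of two vertices of an edge determine the first $j$ coordinates of the third. This holds for our construction and for those of \cite{KSW}. Put $n=p^d$, and let the blocks be the classes of vertices agreeing in their first $d-\lfloor d/11\rfloor$ coordinates. Proposition~\ref{prop:barrier} shows that such a linear hypergraph, if $(21,18)$-free, has at most $n^{2-1/33+o(1)}$ edges as $d\to\infty$.

\end{document}
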